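\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.9cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem*{ThA}{Theorem A}
\newtheorem*{CorA}{Corollary A$'$}
\newtheorem*{ThB}{Theorem B}
\newtheorem*{ThC}{Theorem C}
\theoremstyle{definition}
\newtheorem{Rem}[Th]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cp}{\mathbb{CP}}
\newcommand{\hp}{\mathbb{HP}}
\newcommand{\into}{\hookrightarrow}

\begin{document}

\title[Fixed points of $T^4$-actions in positive curvature]{A short proof of the classification of $T^4$-fixed point components in positive curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hopf asked in the 1930s whether positive sectional curvature forces a closed manifold of even dimension to have positive Euler characteristic. Nienhaus confirmed this in the presence of an isometric $T^4$-action, by showing that every fixed point component has the rational cohomology ring of a sphere or of a complex or quaternionic projective space.

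We give a short proof of his classification. A recent argument of Nienhaus and Wulle, which we include in condensed form, reduces it to excluding the rings of $\Sp^2\times\hp^j$ and $\Sp^3\times\hp^j$. The new step excludes both by evaluating one equivariant Thom class at the fixed points.
\end{abstract}
\maketitle

\section{Introduction}

General obstructions to positive sectional curvature have been hard to find. One candidate goes back to H.~Hopf in the 1930s: a closed positively curved manifold of even dimension should have positive Euler characteristic. Recent preprints announce counterexamples, on $\Sp^3\times\Sp^3$ \cite{GFL} and, with an isometric circle action, on $\Sp^7\times\Sp^7$ \cite{Wul}. With more symmetry, which is the setting of Grove's symmetry program, Hopf's statement is a theorem.

The symmetry required has dropped in stages. Grove and Searle \cite{GS} and Wilking \cite{Wil} studied actions of tori whose rank grows linearly with the dimension. Kennard \cite{Ken} used his four-periodicity theorem to reach a logarithmic bound in dimensions divisible by four. Kennard, Wiemeler and Wilking \cite{KWW} showed that rank five is enough in all even dimensions, and Nienhaus \cite{Nie} lowered this to four. The last two papers proceed by classifying the fixed point components.

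Call a closed connected manifold \emph{standard} if it has the rational cohomology ring of a point, a sphere, or a complex or quaternionic projective space. Call it \emph{exceptional} if it has the rational cohomology ring of $\Sp^h\times\hp^j$ with $h\in\{2,3\}$ and $j\ge1$. Our aim is a new proof of the main theorem of \cite{Nie}.

\begin{ThA}[Nienhaus]
If $T^4$ acts effectively and isometrically on a closed, connected, orientable manifold $M$ of positive sectional curvature, then every fixed point component is standard.
\end{ThA}

\begin{CorA}
A closed, connected, positively curved manifold of even dimension with an effective isometric $T^4$-action has positive Euler characteristic.
\end{CorA}

The original proof has two halves. The first produces four-periodic cohomology from Steenrod powers of Chern classes. Nienhaus and Wulle \cite{NW} have since replaced it by a rational argument with the first Pontryagin class. Their argument needs only rank three, already implies Corollary A$'$, and gives the following.

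\begin{ThB}[after Nienhaus and Wulle]
If a torus of rank at least three acts effectively and isometrically on a closed, connected, orientable manifold $M$ of positive sectional curvature, then every fixed point component is standard or exceptional.
\end{ThB}

The list in \cite[Theorem B]{NW} omits $\Sp^3\times\hp^j$. The step there that removes odd cohomology treats dimensions congruent to $2$ modulo $4$, and we do not rely on it in odd dimensions.

The second half of the original proof removes the exceptional rings. It passes to the fixed set of a maximal finite isotropy group and consults a computer classification of seventeen weight systems, for which \cite{DKK} gives a substitute based on Seymour's theorem on regular matroids. It then invokes the analysis of torus actions on $\Sp^h\times\hp^j$ in \cite[Theorem 4.1]{KWW} and the Grove--Searle classification of fixed point homogeneous manifolds. For the exclusion of $\Sp^2\times\hp^j$, \cite{NW} refers to these earlier proofs, and we know of no other.

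Our contribution is to replace this second half by the following statement, in which curvature does not appear. Weights are counted up to scaling.

\begin{ThC}
Let $T^2$ act smoothly on a closed, connected, orientable manifold $P$, and suppose that every fixed point component of every nontrivial subtorus is standard or exceptional. Let $F$ be a fixed point component of $T^2$ with exactly two weights. Let $A$ and $B$ be the fixed point components through $F$ of the two circles that these weights annihilate, with $\dim A\le\dim B$. If one of the inclusions $A\into P$, $B\into P$ is $(\dim A)$-connected, then $F$ is standard.
\end{ThC}

A classical incidence theorem of Motzkin puts every $T^4$-action as in Theorem A into this situation. None of the ingredients of the second half listed above is needed, and neither is the topological four-periodicity theorem \cite[Theorem B]{Nie}. The curvature enters only through the theorems of Bonnet--Myers and Frankel and Wilking's Connectedness Lemma.

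The obstruction behind Theorem C is the one found in \cite{KWW}: a linear $T^2$-action on the second factor of $\Sp^h\times\hp^m$ contains a circle with a fixed point component $\Sp^h\times\cp^i$. We detect it without classifying the action. Comparing the values of a degree four class at the fixed points is the method of Hsiang and Su \cite{HS}. Incidence theorems were applied to torus weights by Skjelbred \cite{Skj}, and again in \cite[Section 4]{Nie} and \cite{NW}.

\subsection{Structure}
Section \ref{per} collects the standard tools and proves Theorem B. Section \ref{exc} proves Theorem C. In Section \ref{hopf} we deduce Theorem A and Corollary A$'$.

\section{Four-periodicity of fixed point components}\label{per}

In this section we prove Theorem B. The argument is that of \cite{NW}, shortened by working with a single circle.

\subsection{Basic results on torus actions}

Cohomology has rational coefficients throughout. Let a torus $T$ act on a closed, connected, orientable manifold, and let $F$ be a fixed point component of dimension $f$. We regard the weights of the normal representation at $F$ as elements of $H^2(BT)$ and do not distinguish proportional weights. The multiplicity $\mu(\alpha)$ is half the real dimension of the sum of all summands with weight proportional to $\alpha$. If the action is effective, the weights span $H^2(BT)$.

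For a set $S$ of weights, let $T_S$ be the identity component of their common kernel, and let $F_S$ be the fixed point component of $T_S$ containing $F$. It is invariant, orientable, and totally geodesic for every invariant metric. Its dimension is $f+2\sum\mu(\omega)$, summed over the weights $\omega$ in the span of $S$. Two distinct weights $\alpha,\beta$ form an \emph{ordinary pair} if their span contains no third weight. By the Sylvester--Gallai theorem (see \cite{Mot}), an ordinary pair exists whenever the weights span a space of dimension at least three.

\begin{Th}[Frankel \cite{Fra}, Wilking {\cite[Theorem 2.1]{Wil}}]\label{conn}
Let $N_1,N_2$ be closed, connected, totally geodesic submanifolds of codimensions $k_1\le k_2$ in a closed, connected, positively curved manifold $M^n$.
\begin{enumerate}
\item The inclusion $N_i\into M$ is $(n-2k_i+1)$-connected.
\item If $k_1+k_2\le n$, then $N_1\cap N_2$ is nonempty and $N_1\cap N_2\into N_2$ is $(n-k_1-k_2)$-connected.
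\end{enumerate}
\end{Th}

By Bonnet--Myers, such a submanifold has $b_1=0$ unless it is a circle.

Put $R=H^*(BT)$. If $T$ acts trivially on $G$, then $H_T^*(G)=H^*(G)\otimes R$, and we identify $H^*(G)$ with $H^*(G)\otimes1$. The restriction of an equivariant class $u$ to a fixed point $q$ is its \emph{value} $u(q)\in R$. It depends only on the fixed point component of $q$. We use the following textbook facts about closed orientable $T$-manifolds $Y\subset X$; see \cite{AP,AB}. The first two come from the Serre spectral sequence of the Borel construction.

\begin{itemize}
\item[(E1)] If $H^i(X,Y)=0$ for $i\le r$, for instance if $Y\into X$ is $r$-connected, then $H_T^i(X)\to H_T^i(Y)$ is bijective for $i<r$ and injective for $i=r$.
\item[(E2)] Equivariant classes whose images generate the ring $H^*(X)$ in degrees $\le r$ generate the $R$-algebra $H_T^*(X)$ in degrees $\le r$.
\item[(E3)] The Thom class of $Y$ gives a class in $H_T^{\operatorname{codim}Y}(X)$. Its value at a fixed point $q$ is zero if $q\notin Y$, and is the product of the weights of the normal space of $Y$ if $q\in Y$.
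\item[(E4)] The restriction $H^*_T(X)\to H^*_T(X^T)$ becomes bijective after inverting the products of nonzero linear forms. Moreover $\int_Xu=\sum_G\int_G u|_G/e_G$, where $G$ runs over the fixed point components and $e_G$ is the equivariant Euler class of the normal bundle of $G$.
\end{itemize}

\begin{Lemma}\label{second}
Let $F^f\ne X$ be a fixed point component, and let $u\in H_T^f(X)$ restrict to a nonzero element of $H^f(F)$. Then $u|_G\neq0$ for some fixed point component $G\ne F$.
\end{Lemma}

\begin{proof}
We have $\int_Xu=0$ because $f<\dim X$. The term of $F$ in (E4) is $\int_Fu$ divided by the product of the weights at $F$. It is nonzero, so some other term is nonzero too.
\end{proof}

\subsection{Periodicity from a Pontryagin class}

Let $F^f$ be a fixed point component of an action as in Theorem B. We may assume that $F$ is neither a point nor a rational sphere. Then $b_1(F)=0$ and $f\ge4$.

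Choose an ordinary pair $\alpha,\beta$ with $k=\mu(\alpha)\le l=\mu(\beta)$, and put
\[
P=F_{\alpha\beta},\qquad A=F_\alpha,\qquad B=F_\beta .
\]
These have dimensions $f+2k+2l$, $f+2k$ and $f+2l$. Theorem \ref{conn}(2), applied in $P$, shows that $A\cap B\into A$ is $f$-connected. In particular $A\cap B$ is connected, so it equals $F$. Choose a circle $C\subset T_\beta$ not contained in $T_\alpha$, and write $H^*(BC)=\Q[t]$. Then $B$ is a component of $P^C$, and $F$ is a component of $A^C$.

\begin{Lemma}\label{phi}
There are a component $G$ of $A^C$ and an injective, degree preserving linear map $\phi\colon H^*(F)\to H^*_C(G)=H^*(G)[t]$ such that
\begin{enumerate}
\item $\phi(uv)=\phi(u)\phi(v)$ whenever $\deg u+\deg v\le f$, and
\item for some $x\in H^4(F)$, the class $\phi(x)$ has nonzero value at the points of $G$.
\end{enumerate}
\end{Lemma}

\begin{proof}
By (E1), every $u\in H^i(F)$ with $i<f$ has a unique extension $\bar u\in H_C^i(A)$. Since $F$ is not a rational sphere, a generator $\omega$ of $H^f(F)$ is a product of two classes of lower degree. So it also has an extension, again unique by (E1). Uniqueness gives $\overline{uv}=\bar u\bar v$ in degrees $\le f$.

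By Lemma \ref{second}, $\bar\omega|_G\ne0$ for some component $G\ne F$ of $A^C$. Put $\phi(u)=\bar u|_G$, so that (1) holds. Every nonzero homogeneous class divides $\omega$ by Poincar\'e duality, so $\phi$ is injective.

Let $\nu$ be the normal bundle of $A$ in $P$, and let $x=p_1(\nu|_F)$. As $\nu|_F$ is tangent to $B$, the circle $C$ acts trivially on it. Hence $\bar x$ is the equivariant Pontryagin class of $\nu$. Its value at $q\in G$ is $\sum m_i^2\,t^2$, where the $m_i$ are the rotation numbers of $C$ on $\nu_q$. If this were zero, the component of $P^C$ through $q$ would have dimension at least $2l\ge2k=\operatorname{codim}B$. By Theorem \ref{conn}(2) it would meet $B$ and so be equal to $B$. This gives $q\in A\cap B=F$, which is false.
\end{proof}

\begin{proof}[Proof of Theorem B]
Define the \emph{order} of a nonzero element of $H^*(G)[t]$ as the least $i$ for which it has a nonzero component in $H^i(G)[t]$. By Lemma \ref{phi}(2), multiplication by $\phi(x)$ is injective and preserves orders. Hence multiplication by $x$ is injective from $H^i(F)$ to $H^{i+4}(F)$ for $0\le i\le f-4$. It is bijective, since the Betti numbers of $F$ satisfy
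\[
b_i\le b_{i+4}=b_{f-4-i}\le b_{f-i}=b_i .
\]
As $b_0=1$ and $b_{f-1}=b_1=0$, we have $f\not\equiv1\pmod 4$. Three cases remain.

If $f\equiv3\pmod4$, then $b_2=b_{f-2}=b_1=0$ and $b_3=b_f=1$. So $F$ is exceptional with $h=3$.

If $f\equiv0\pmod4$, then $b_3=b_{f-1}=0$. By duality and periodicity, for every nonzero $y\in H^2(F)$ there is $y'\in H^2(F)$ with $yy'=x$. Thus $\phi(y)$ has nonzero value at $q\in G$. The linear map $y\mapsto\phi(y)(q)\in\Q t$ is therefore injective, and $b_2\le1$. So $F$ is a rational quaternionic or complex projective space.

If $f\equiv2\pmod4$, then $b_2=b_f=1$. Let $y$ span $H^2(F)$. If $b_3\neq0$, duality and periodicity give $z,z'\in H^3(F)$ with $zz'=xy$. Here $G$ has even dimension, so $H^1(G)=0$ and $\phi(z)\phi(z')\in H^6(G)$. But $\phi(x)\phi(y)$ is nonzero of order at most $2$, a contradiction. So $b_3=0$. Now $F$ is a rational complex projective space if $y^2\ne0$, and is exceptional with $h=2$ if $y^2=0$.
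\end{proof}

\section{Excluding the exceptional rings}\label{exc}

In this section we prove Theorem C. We first record a routine consequence of localization.

\begin{Lemma}\label{circle}
Let a circle $C$ act with a fixed point on a standard or exceptional manifold $N$.
\begin{enumerate}
\item The map $H_C^*(N)\to H^*(N)$ is onto, and $\dim H^*(N^C)=\dim H^*(N)$.
\item If a fixed point component $G$ is exceptional, then so is $N$, and $H^i(N)\to H^i(G)$ is bijective for $i\le\dim G$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Consider the Serre spectral sequence of the Borel construction. Because of the fixed point, no nonzero differential ends in the bottom row. For degree reasons, the only other possibility on a generator is $d_2x=c\,ty$, where $N$ has the cohomology of $\Sp^3\times\hp^m$ with generators $y,x$ of degrees $3,4$. In that case $0=d_2(x^{m+1})=(m+1)c\,t\,x^my$, so $c=0$. Thus the spectral sequence degenerates, and $H^*_C(N)$ is a free $\Q[t]$-module of rank $\dim H^*(N)$. By (E4), restriction induces an isomorphism of algebras $H^*_C(N)/(t-1)\cong H^*(N^C)$.

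(2) Lift the generators of $H^*(N)$, restrict them to $G$, and set $t=1$. By (E2) and the isomorphism above, the resulting elements generate $H^*(G)$. The space of indecomposables of $H^*(G)$ is $H^h(G)\oplus H^4(G)$, of dimension two. So $N$ needs two generators and is exceptional, with the same $h$ since $G$ has even codimension. The element obtained from a generator of degree $d$ is its ordinary restriction plus terms of degree less than $d$. The two elements can therefore span the indecomposables only if both ordinary restrictions are nonzero. This gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem C]
Write $T=T^2$, $A=F_\alpha$, $B=F_\beta$ and $k=\mu(\alpha)$. Then $R=\Q[\alpha,\beta]$, $\dim A=f+2k$, and $B$ has codimension $2k$ in $P$. Suppose that $F$ has the cohomology of $\Sp^h\times\hp^j$ with $j\geq1$, so that $f\ge6$.

\smallskip
\emph{Step 1: two equivariant classes.}
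By Lemma \ref{circle}(2), $A$ and $B$ are exceptional, and restriction from either to $F$ is bijective in degrees $\le f$. By hypothesis, restriction from $P$ to one of them is bijective in degrees $<f+2k$. Hence $H^i(P)\to H^i(F)$ is bijective for $i\le f$. By (E1), generators of $H^4(F)$ and $H^h(F)$ extend uniquely to classes
\[
x\in H^4_T(P),\qquad y\in H^h_T(P),\qquad\text{and } y^2=0 .
\]
In particular $y$ has value zero at all fixed points, and $x$ has value zero on $F$.

The images of $x$ and $y$ generate $H^*(A)$ and $H^*(B)$, and hence also $H^*(P)$ in degrees $\le2k$. By (E2), $x$ and $y$ generate the $R$-algebra $H_T^*(B)$, and they generate $H^*_T(P)$ in degrees $\le2k$.

Fact (E1) also applies to $F\subset B$, both for $T$ and for the circle $T/T_\beta$. By uniqueness of the extensions, $x|_B$ and $y|_B$ are pulled back from $H^*_{T/T_\beta}(B)$. So their restrictions to any component $G$ of $B^T$ lie in $H^*(G)[\beta]$.

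\smallskip
\emph{Step 2: the values of $x$.} We claim the following.
\begin{itemize}
\item[(a)] At fixed points in $B$, the value of $x$ lies in $\Q\beta^2$, and different components of $B^T$ have different values.
\item[(b)] At fixed points outside $B$, the value of $x$ is a nonzero multiple of $\alpha^2$.
\end{itemize}
The first part of (a) was just shown. If $x$ had the same value on two components of $B^T$, then so would every class in $H_T^*(B)$. By (E3), this fails for the Thom class of either component.

For (b), let $e\in H^{2k}_T(P)$ be the Thom class of $B$. By Step 1 there is a polynomial $\Phi$ with coefficients in $R$ such that $e\equiv\Phi(x)$ modulo $y$. Evaluate at a point of $F$ and at a fixed point $q\notin B$. By (E3),
\[
\Phi(0)=c\,\alpha^k\quad\text{with }c\in\Q\setminus\{0\},\qquad\qquad\Phi(x(q))=0 .
\]
Hence the quadratic form $x(q)$ divides $\alpha^k$ in $R$, which proves (b).

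\smallskip
\emph{Step 3: the contradiction.}
The class $x^jy$ restricts to a generator of $H^f(F)$. By Lemma \ref{second}, there is a component $G\ne F$ of $B^T$ with $y|_G\ne0$. Fix $p\in G$. By (a), $x(p)=s\beta^2$ with $s\ne0$. Let $\gamma$ be a weight of the normal space of $B$ at $p$, so that $\gamma\notin\Q\beta$. Put $K=T_\gamma$ and $N=G_\gamma$. Then $\dim N\ge\dim G+2$, and both $G$ and $N$ are standard or exceptional.

We show that $N$ is exceptional. Let $y_N\in H^h(N)$ be the ordinary class underlying $y|_N$. Since $H^1(N)=0$ and $y(p)=0$, the image of $y$ in $H^*_K(N)=H^*(N)\otimes H^*(BK)$ is $y_N$. Its image in $H_K^*(G)$ is nonzero, because $0\neq y|_G\in H^*(G)[\beta]$ and $\beta$ is nonzero on $K$. Thus
\[
y_N|_G\ne0\qquad\text{and}\qquad y_N^2=0 .
\]
A standard or exceptional manifold with a nonzero class of degree $h$ and square zero has the cohomology of $\Sp^h\times\hp^i$ for some $i\ge0$. This applies to $G$ and to $N$, and the value of $i$ is larger for $N$. So $N$ is exceptional and $\dim H^*(N)>\dim H^*(G)$. By Lemma \ref{circle}(1), applied to the circle $T/K$, there is a fixed point $q\in N\setminus G$.

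By the same lemma, a generator of $H^4(N)$ lifts to $H^4_{T/K}(N)$. Let $z\in H_T^4(N)$ be the pullback of such a lift. Its values lie in $\Q\gamma^2$. By (E2), $x|_N$ is the sum of an element of $R$, a multiple of $y|_N$, and a rational multiple of $z$. Consequently
\begin{equation}\label{edge}
x(q)-s\beta^2=x(q)-x(p)\in\Q\gamma^2 .
\end{equation}

If $q\in B$, then by (a) the left side of \eqref{edge} is a nonzero multiple of $\beta^2$. This is impossible, since $\gamma\notin\Q\beta$. If $q\notin B$, then by (b) the left side is $r\alpha^2-s\beta^2$ with $r,s\neq0$. This quadratic form has rank two, so it is not a multiple of a square. Both cases contradict \eqref{edge}.
\end{proof}

\section{The Hopf conjecture with $T^4$-symmetry}\label{hopf}

In this section we prove Theorem A. It remains to find an ordinary pair satisfying the connectivity hypothesis of Theorem C. For this we use the three-dimensional analogue of the Sylvester--Gallai theorem, in linear form.

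\begin{Th}[Motzkin \cite{Mot}; see also Hansen \cite{Han}]\label{motzkin}
Let $\Omega$ be a finite set of pairwise non-proportional nonzero vectors spanning $\mathbb R^4$. Then there is a three-dimensional subspace $W$, spanned by elements of $\Omega$, such that all but one of the elements of $\Omega\cap W$ lie in a two-dimensional subspace.
\end{Th}

This takes the place of the splitting results for torus representations in \cite{KWW} and \cite{Nie}. The first case of the next proof is the transversality argument of \cite[Section 3]{Nie}.

\begin{Lemma}\label{pair}
At every fixed point component $F^f$ of an action as in Theorem A, there is an ordinary pair $\alpha,\beta$ such that one of the inclusions $F_\alpha\into F_{\alpha\beta}$, $F_\beta\into F_{\alpha\beta}$ is $(\dim F_\beta)$-connected.
\end{Lemma}

\begin{proof}
Apply Theorem \ref{motzkin} to the weights at $F$. The weights in $W$ consist of a set $L$ spanning a plane and one weight $\alpha$ outside that plane. If $|L|=2$, any of the three weights can serve as $\alpha$, and we take one of least multiplicity. Let $\beta\in L$ have least multiplicity in $L$, and let $m$ be the sum of the multiplicities of the other weights in $L$. The span of $\alpha$ and $\beta$ meets the span of $L$ in a line, so $\alpha,\beta$ is an ordinary pair.

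Suppose that $\mu(\alpha)\le m$. In $F_{L\cup\{\alpha\}}$, the submanifolds $F_L$ and $F_{\alpha\beta}$ have codimensions $2\mu(\alpha)\le2m$, and $F_\beta$ is a component of their intersection. By Theorem \ref{conn}(2), the intersection is $F_\beta$, and $F_\beta\into F_{\alpha\beta}$ is $(f+2\mu(\beta))$-connected.

Otherwise $|L|\ge3$ by our choice of $\alpha$, and so $\mu(\alpha)>m\ge2\mu(\beta)$. By Theorem \ref{conn}(1), $F_\alpha\into F_{\alpha\beta}$ is $(f+2\mu(\alpha)-2\mu(\beta)+1)$-connected. This number exceeds $f+2\mu(\beta)=\dim F_\beta$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Let $F$ be a fixed point component, and choose $\alpha,\beta$ by Lemma \ref{pair}. The two-torus $T^4/T_{\alpha\beta}$ acts on $P=F_{\alpha\beta}$ with exactly two weights at $F$. One of the inclusions of $F_\alpha$ and $F_\beta$ into $P$ is $\min(\dim F_\alpha,\dim F_\beta)$-connected. A fixed point component in $P$ of a nontrivial subtorus of $T^4/T_{\alpha\beta}$ is a fixed point component in $M$ of a subtorus of $T^4$ of rank three or four. By Theorem B, it is standard or exceptional. Theorem C now shows that $F$ is standard.
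\end{proof}

\begin{proof}[Proof of Corollary A$'$]
The action lifts to the orientation cover, so we may assume that the manifold is orientable. Its Euler characteristic equals that of the fixed point set, which is nonempty by a theorem of Berger \cite{Ber}. Each component has even dimension and is standard by Theorem A, so it has positive Euler characteristic.
\end{proof}

\begin{Rem}
Rank four is used twice: in Lemma \ref{pair}, and to apply Theorem B to subtori of codimension one. The argument therefore does not answer the question of \cite{NW} whether $\Sp^2\times\hp^j$ can occur for a $T^3$-action.
\end{Rem}

\end{document}
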